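\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{fullpage}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Xbar}{\overline{X}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Curves of best approximation on split surfaces: an elementary proof}
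\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehmann, McKinnon, and Satriano showed that an essentially bounded rational point on a split surface has a curve of best approximation whenever its approximation constant is finite. We give a short proof of their theorem which does not run the Minimal Model Program. It rests on Liouville's inequality and on one well-chosen ruled model of the surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two distinct fractions $\frac pq$ and $\frac ab$ with positive denominators are at distance at least $\frac1{qb}$. This is the simplest case of Liouville's inequality, and it is the reason that a rational number has approximation exponent $1$, whereas the theorems of Dirichlet and Roth give exponent $2$ for a real algebraic irrational. For a rational point on a variety of higher dimension the answer is less uniform, since it depends on the curves passing through the point.

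Let $X$ be a projective variety over a number field $k$, let $P\in X(k)$, and let $L$ be a $\QQ$-Cartier divisor. Following McKinnon \cite{M} and McKinnon--Roth \cite{MR}, one attaches to a sequence of rational points $x_i\to P$ a constant $\alpha(\{x_i\},P,L)$, which measures how much height the sequence spends in order to approach $P$. We recall the definition in Section~\ref{sec:prelim}.

\begin{definition}
Taking the infimum of $\alpha(\{x_i\},P,L)$ over all such sequences gives the \emph{approximation constant} $\alpha(P,L)$. Allowing only Zariski dense sequences gives the \emph{essential approximation constant} $\alpha_{ess}(P,L)$, and allowing only sequences on a subvariety $V$ gives $\alpha(P,L|_V)$. An empty infimum is $\infty$.
\end{definition}

McKinnon predicted that nothing is lost by approaching $P$ along a curve.

\begin{conjecture}[{\cite[Conjecture 2.7]{M}, as formulated in \cite{LMS}}]\label{conj:curve}
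Suppose that $X$ is smooth, $A$ is an ample $\QQ$-divisor, and $\alpha(P,A)$ is finite. Then $\alpha(P,A|_C)=\alpha(P,A)$ for some curve $C\subseteq X$.
\end{conjecture}

Unconditional cases include projective spaces and various rational surfaces \cite{M,MR2,Ca}, certain toric varieties \cite{Hu}, and wonderful compactifications of adjoint groups of type $A_n$ \cite{MMS}. McKinnon and Satriano \cite{MS} treated split toric surfaces assuming Vojta's Conjecture. Lehmann, McKinnon, and Satriano \cite{LMS} extended this to all split surfaces, and they isolated the following consequence of Vojta's Conjecture as the hypothesis that is needed.

\begin{definition}\label{dfn:bounded}
A rational point $P$ of a smooth projective variety $X$ is \emph{essentially bounded} if $\alpha_{ess}(P,-K_X+\epsilon A)\geq\dim X$ whenever $A$ is ample and $\epsilon\in\QQ_{>0}$.
\end{definition}

Write $\Xbar=X\times_k\kbar$. A surface $X$ is called \emph{split} when $\Gal(\kbar/k)$ fixes every class in $\Pic(\Xbar)$. The purpose of this paper is to give a simpler proof of the main theorem of \cite{LMS}.

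\begin{theorem}[{\cite[Theorem 1.5]{LMS}}]\label{thm:main}
Let $X$ be a smooth projective surface over a number field $k$.
\begin{enumerate}
\item If $X$ is split, then Conjecture~\ref{conj:curve} holds for every essentially bounded $P\in X(k)$ and every ample $\QQ$-divisor $A$.
\item Whether or not $X$ is split, the conclusion of \textup{(1)} holds for $X\times_k\ell$ for some finite extension $\ell/k$.
\end{enumerate}
\end{theorem}

Together with Remark~\ref{rem:vojta}, this gives

\begin{corollary}[{\cite[Corollary 1.6]{LMS}}]
For a split smooth projective surface, Vojta's Conjecture implies Conjecture~\ref{conj:curve}.
\end{corollary}

As in \cite{MS} and \cite{LMS}, the plan is to find one curve through $P$ which does at least as well as every Zariski dense sequence. Our only estimate for dense sequences is
\begin{equation}\label{eq:intro}
\alpha_{ess}(P,A)\geq 2t+\mult_PD\qquad\text{for $t\geq0$ and effective }D\sim_\QQ A+tK_X.
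\end{equation}
This disposes of $\PP^2$ and of surfaces of non-negative Kodaira dimension. Over $\kbar$, every other surface is obtained by blowing up a $\PP^1$-bundle, and we choose the bundle for which the exceptional divisors have the least total $A$-degree. We can then write down $t$ and $D$ for which the right side of \eqref{eq:intro} is at least the $A$-degree of a fibre. A fibre component through $P$ is the required curve.

The proof in \cite{LMS}, which is the only earlier one that we know, runs the $(K_X+A)$-MMP and follows $P$ until it meets a contracted locus. It draws on \cite{BCHM}, on a comparison of approximation constants under birational maps, on the formula of \cite{MR} for possibly singular rational curves (which rests on Roth's theorem), and on \cite[Theorem 4.2]{M}. None of these is used here. Our model does not depend on $P$, all heights are taken on $X$, and only smooth curves need to be estimated. Apart from textbook facts about heights and blow-ups, we use just the classification of surfaces of negative Kodaira dimension, which \cite{LMS} uses too.

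Both of our ingredients have precedents. Without the multiplicity, \eqref{eq:intro} is essentially \cite[Proposition 3.2]{LMS}. The extra term comes from Liouville's inequality, as in \cite{MR2}, and it plays the role of the concavity arguments in \cite[Lemma 4.3]{MS} and \cite[Lemma 3.6]{LMS}. The inequalities satisfied by our model are those of Iitaka's $\sharp$-minimal models of curves on rational surfaces \cite{Ii} (see also \cite[\S2]{Ki} and \cite{CC}), and obtaining them by elementary transformations is classical. Adjoint divisors were used to find families of rational curves of least degree by Lubbes and Schicho \cite{LS}. Our contribution is the observation that these two ingredients suffice.

Section~\ref{sec:prelim} fixes conventions and proves two standard estimates. Section~\ref{sec:general} contains the steps that are valid in every dimension, including \eqref{eq:intro}. In Section~\ref{sec:surfaces} we choose the ruled model and prove Theorem~\ref{thm:main}.

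\section{Preliminaries}\label{sec:prelim}

In this section and the next, $X$ is a smooth, geometrically integral, projective variety over a number field $k$, $P\in X(k)$, and $A$ is an ample $\QQ$-divisor. We fix a place $v$ of $k$. As in \cite{MR}, the absolute values $\|\cdot\|_w$, the logarithmic heights $h_L$, and the $v$-adic distance are all normalized relative to $k$. Put $\lambda(x)=-\log\dist(P,x)$. If $u_1,\dots,u_r$ generate the maximal ideal at $P$, then
\begin{equation}\label{eq:dist}
\lambda(x)=-\log\max_j\|u_j(x)\|_v+O(1)
\end{equation}
for $x$ in a $v$-adic neighbourhood of $P$. For the standard properties of global and local heights, see \cite[Theorems B.3.2 and B.8.1]{HS}.

\begin{definition}
Let $\{x_i\}$ be a sequence of distinct points of $X(k)\smallsetminus\{P\}$ converging to $P$, so that $\lambda(x_i)\to\infty$. Its \emph{approximation constant} $\alpha(\{x_i\},P,L)$ is the infimum of the real numbers $\gamma$ for which
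\[h_L(x_i)\leq\gamma\lambda(x_i)+O(1).\]
\end{definition}

Passing to a subsequence cannot increase this constant. For $L=A$ it is non-negative, because $h_A$ is bounded below.

\begin{lemma}[Liouville's inequality]\label{l:liouville}
Let $D$ be an effective $\QQ$-divisor on $X$, with local height $h_{D,v}$ at $v$. For $x\in X(k)\smallsetminus\Supp D$ near $P$,
\[h_D(x)\geq h_{D,v}(x)-O(1)\geq(\mult_PD)\,\lambda(x)-O(1).\]
\end{lemma}

\begin{proof}
We may assume that $D$ has integer coefficients. Since $D$ is effective, the sum of its local heights at the places $w\neq v$ is bounded below, which is the first inequality. Near $P$ we have $h_{D,v}=-\log\|s\|_v+O(1)$ for a local equation $s$ of $D$. Now $s$ is a combination of monomials of degree $\mult_PD$ in the $u_j$, with coefficients regular at $P$, so \eqref{eq:dist} gives the second.
\end{proof}

\begin{lemma}\label{l:line}
If $C\subseteq X$ is a curve through $P$ isomorphic to $\PP^1_k$, then $\alpha(P,A|_C)\leq A\cdot C$.
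\end{lemma}

\begin{proof}
By strong approximation there is $\xi\in k^*$ with $\|\xi\|_w\leq1$ for all $w\neq v$, and with strict inequality for some $w$. The product formula gives $\|\xi\|_v>1$. Choose a coordinate on $C$ vanishing at $P$, and let $x_i$ be the point with coordinate $\xi^{-i}$. Then
\[\lambda(x_i)=i\log\|\xi\|_v+O(1),\qquad h_A(x_i)=(A\cdot C)\,i\log\|\xi\|_v+O(1).\qedhere\]
\end{proof}

\begin{remark}\label{rem:vojta}
We recall from \cite[Proposition 1.4]{LMS} why Vojta's Conjecture makes $P$ essentially bounded; this is not needed for Theorem~\ref{thm:main}. Take a normal crossings divisor $D$ with $\mult_PD=\dim X$. For $\epsilon>0$, the conjecture \cite[Conjecture 3.4.3]{Vo} asserts that $h_{D,v}\leq h_{-K_X+\epsilon A}+O(1)$ at all rational points outside a proper closed set. By Lemma~\ref{l:liouville}, infinitely many terms of any Zariski dense sequence converging to $P$ then satisfy $(\dim X)\lambda\leq h_{-K_X+\epsilon A}+O(1)$.
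\end{remark}

\section{General Results}\label{sec:general}

We begin with the lower bound for dense sequences. Essential boundedness is used only here.

\begin{proposition}\label{prop:adjoint}
Suppose that $P$ is essentially bounded. Let $t\geq0$ be rational, and let $D\sim_\QQ A+tK_X$ be an effective $\QQ$-divisor on $\Xbar$. Then
\[\alpha_{ess}(P,A)\geq t\dim X+\mult_PD.\]
\end{proposition}

\begin{proof}
Put $\mu=\mult_PD$. Replacing $D$ by the average of its Galois conjugates changes neither its class nor $\mu$, so we may assume that $D$ is defined over $k$.

Let $\{x_i\}$ be a Zariski dense sequence converging to $P$ with $h_A(x_i)\leq\gamma\lambda(x_i)+O(1)$. We must show that $\gamma\geq t\dim X+\mu$. The sequence remains dense after we delete its terms on $\Supp D$, and then $h_D(x_i)\geq\mu\lambda(x_i)-O(1)$ by Lemma~\ref{l:liouville}. If $t=0$, this gives $\gamma\geq\mu$. If $t>0$, then for every rational $\epsilon>0$,
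\[t\,h_{-K_X+\epsilon A}(x_i)=(1+t\epsilon)h_A(x_i)-h_D(x_i)+O(1)\leq\big((1+t\epsilon)\gamma-\mu\big)\lambda(x_i)+O(1).\]
Definition~\ref{dfn:bounded} now yields $t\dim X\leq(1+t\epsilon)\gamma-\mu$, and we let $\epsilon\to0$.
\end{proof}

Next we check that when dense sequences are not optimal, the infimum defining $\alpha(P,A)$ is computed on a single subvariety.

\begin{lemma}\label{l:attained}
If $\alpha(P,A)<\alpha_{ess}(P,A)$, then $\alpha(P,A|_V)=\alpha(P,A)$ for some irreducible closed $V\subsetneq X$ of positive dimension containing $P$.
\end{lemma}

\begin{proof}
Choose $\gamma$ with $0\leq\alpha(P,A)<\gamma<\alpha_{ess}(P,A)$, and let
\[T=\{x\in X(k)\smallsetminus\{P\}\mid h_A(x)\leq\gamma\lambda(x)\}.\]
Every sequence with constant less than $\gamma$ eventually lies in $T$; in particular, $T$ is infinite. Along an enumeration of $T$ we have $h_A\to\infty$ by Northcott's theorem, and hence $\lambda\to\infty$. Thus $T$ is itself a sequence converging to $P$, with constant at most $\gamma$, and so it is not Zariski dense. Every sequence with constant less than $\gamma$ has a subsequence on one of the finitely many components $V_j$ of the Zariski closure of $T$. Therefore $\alpha(P,A)=\min_j\alpha(P,A|_{V_j})$. A component attaining this finite minimum carries a sequence converging to $P$, so it contains $P$ and has positive dimension.
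\end{proof}

\section{Surfaces}\label{sec:surfaces}

\subsection{Choosing a ruled model}
Until \S\ref{sec:proof} we work over $\kbar$. Let $X\not\cong\PP^2$ be a smooth projective surface of negative Kodaira dimension, and let $A$ be an ample $\QQ$-divisor on it. A \emph{ruled model} of $X$ is a birational morphism $\varphi\colon X\to Y$ onto a $\PP^1$-bundle over a smooth curve.

Ruled models exist. Indeed, by the Enriques classification, a surface of negative Kodaira dimension has a birational morphism onto a $\PP^1$-bundle or onto $\PP^2$ \cite[Chapters 12 and 13]{Ba}. Moreover, a birational morphism of smooth projective surfaces is a composite of point blow-ups, and it factors through the blow-up of any point at which its inverse is undefined \cite[V.5.3, V.5.4]{Ha}. So in the second case $X$ maps onto the Hirzebruch surface $\FF_1$.

Given a ruled model, factor $\varphi$ into blow-ups, and let $E_1,\dots,E_m$ be the total transforms on $X$ of the exceptional curves. They are effective, orthogonal to pullbacks from $Y$, and satisfy $E_i\cdot E_j=-\delta_{ij}$. With $A_Y=\varphi_*A$ and $a_i=A\cdot E_i>0$, we have
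\begin{equation}\label{eq:blowup}
K_X=\varphi^*K_Y+\sum E_i,\qquad A=\varphi^*A_Y-\sum a_iE_i.
\end{equation}
For a divisor $G$ on a surface dominated by $X$, we write $A\cdot G$ for the $A$-degree of its pullback.

\emph{Fix a ruled model which minimizes $\sum a_i=A\cdot K_X-A\cdot K_Y$.} This is possible because these sums are non-negative rational numbers with a common denominator. Let $a=\max a_i$, with $a=0$ if $\varphi$ is an isomorphism.

\begin{lemma}\label{l:model}
If $F$ is a fibre of a $\PP^1$-bundle structure on $Y$, then $2a\leq A\cdot F$. If $Y\cong\FF_1$ and $S$ is its $(-1)$-curve, then $a\leq A\cdot S$.
\end{lemma}

\begin{proof}
We may assume that $a=a_i>0$. Let $p=\varphi(E_i)$. Then $\varphi$ factors through the blow-up $Y_1$ of $Y$ at $p$; call its exceptional curve $E$. The pullback of $E$ to $X$ is the scheme-theoretic fibre $\varphi^{-1}(p)$, which is the divisor $E_j$ coming from the first blow-up over $p$. As $E_j-E_i$ is effective and $a_i$ is maximal, $A\cdot E=a$.

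Suppose that $G\subset Y_1$ is a $(-1)$-curve whose contraction is a $\PP^1$-bundle $Y'$. On $Y_1$ we have $K_Y+E\sim K_{Y_1}\sim K_{Y'}+G$. Since $A\cdot K_{Y'}\leq A\cdot K_Y$ by the choice of $Y$, it follows that
\[a=A\cdot E\leq A\cdot G.\]

For the first claim, let $G\equiv F-E$ be the strict transform of the fibre through $p$. Its contraction is a $\PP^1$-bundle, the elementary transform of $Y$ at $p$ \cite[V.5.7.1]{Ha}. Hence $a\leq A\cdot F-a$.

For the second claim, if $p\in S$, then $S-E$ is effective on $Y_1$ and we are done. If $p\notin S$, take $G=S$. Its contraction is the blow-up of $\PP^2$ at the image of $p$, which is again $\FF_1$.
\end{proof}

\subsection{Finding the curve}
We now read off from this model the data needed for Proposition~\ref{prop:adjoint}.

\begin{proposition}\label{prop:curve}
For every point $P\in X$ there exist a smooth rational curve $C\ni P$ with $C^2\leq0$, a rational number $t\geq0$, and an effective $\QQ$-divisor $D\sim_\QQ A+tK_X$ such that
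\[A\cdot C\leq 2t+\mult_PD.\]
\end{proposition}

\begin{proof}
Let $f\colon Y\to B$ be the $\PP^1$-bundle; if $Y\cong\PP^1\times\PP^1$, use a projection whose fibres have the least $A$-degree. Let $F$ be the fibre through $\varphi(P)$, put $d=A\cdot F$, and let $C$ be a component of $\varphi^*F$ through $P$. Since $C$ is the strict transform of $F$ or of an exceptional curve, it is smooth and rational with $C^2\leq0$. Since $A$ is ample, $A\cdot C\leq d$. It remains to find $t$ and $D$ with $2t+\mult_PD\geq d$. By \eqref{eq:blowup},
\begin{equation}\label{eq:adjoint}
A+tK_X=\varphi^*(A_Y+tK_Y)+\sum(t-a_i)E_i,
\end{equation}
and the last sum is effective as soon as $t\geq a$. We use the description of $\Pic(Y)$ and $K_Y$ in \cite[V.2.3, V.2.11]{Ha}.

Suppose first that $B$ has genus $g\geq1$. Take $t=d/2$, so that $t\geq a$ by Lemma~\ref{l:model}. The divisor $A_Y+tK_Y$ has degree zero on $F$, so it is $\QQ$-linearly equivalent to $f^*M$ for a $\QQ$-divisor $M$ on $B$. As $K_Y^2=8(1-g)$, we get
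\[0<A^2\leq A_Y^2=(f^*M-tK_Y)^2=4t\deg M+8t^2(1-g).\]
Thus $\deg M>0$, and we may take $M$ to be effective. Now \eqref{eq:adjoint} provides an effective $D$, and $2t=d$.

Suppose next that $B\cong\PP^1$, so that $Y\cong\FF_n$ for some $n\geq0$. Take $t=a$. Let $S$ be a section with $S^2=-n$, and put $e=A\cdot S>0$. Then $A_Y\sim_\QQ dS+(e+nd)F$ and $K_Y\sim-2S-(n+2)F$, whence
\[A_Y+aK_Y\sim_\QQ(d-2a)(S+F)+\big(e+(n-1)d-na\big)F.\]
Lemma~\ref{l:model} gives $d-2a\geq0$. The second coefficient is also non-negative:
\begin{itemize}
\item for $n=0$, because $e\geq d$ by the choice of $f$;
\item for $n=1$, because $e\geq a$ by Lemma~\ref{l:model};
\item for $n\geq2$, because $(n-1)d\geq2(n-1)a\geq na$.
\end{itemize}
So \eqref{eq:adjoint} provides an effective $D\geq(d-2a)\varphi^*F$, and $\mult_PD\geq d-2a=d-2t$.
\end{proof}

\begin{remark}
The multiplicity term cannot be dropped. On $\FF_1$ let $A=\frac52S+3F$. Then $A+tK_X$ is $\QQ$-effective only for $t\leq1$, while every irreducible curve other than $S$ has $A$-degree at least $\frac52$. Nor can the case $g\geq1$ be skipped for lack of rational points: they are Zariski dense on $B\times\PP^1$ when $B$ is an elliptic curve of positive rank.
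\end{remark}

\subsection{Returning to the number field}\label{sec:proof}
Let $\Num(\Xbar)$ denote the group of divisors on $\Xbar$ modulo numerical equivalence.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the conclusion of (1) assuming only that $\Gal(\kbar/k)$ acts trivially on $\Num(\Xbar)$. This also proves (2): the group $\Num(\Xbar)$ is finitely generated, so we can take for $\ell$ a common field of definition of finitely many divisors generating it.

Let $P$ be essentially bounded, with $\alpha(P,A)<\infty$. If $\alpha(P,A)<\alpha_{ess}(P,A)$, then Lemma~\ref{l:attained} supplies the curve. So assume that $\alpha(P,A)=\alpha_{ess}(P,A)$. It suffices to find a curve $C\cong\PP^1_k$ through $P$ with $A\cdot C\leq\alpha_{ess}(P,A)$, for then Lemma~\ref{l:line} gives
\[\alpha(P,A)\leq\alpha(P,A|_C)\leq A\cdot C\leq\alpha_{ess}(P,A)=\alpha(P,A).\]

If $X$ had non-negative Kodaira dimension, then $A+tK_X$ would be $\QQ$-effective for every rational $t\geq0$, and Proposition~\ref{prop:adjoint} would give $\alpha_{ess}(P,A)=\infty$. Hence $X$ has negative Kodaira dimension.

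If $\Xbar\cong\PP^2$, then $X\cong\PP^2_k$ by Ch\^atelet's theorem, since $X$ has a rational point. Let $C$ be a $k$-line through $P$, and apply Proposition~\ref{prop:adjoint} with $t=0$ and $D=(A\cdot C)\,C$.

Otherwise, Propositions~\ref{prop:curve} and~\ref{prop:adjoint} give a smooth rational curve $C\subset\Xbar$ through $P$ with $C^2\leq0$ and $A\cdot C\leq\alpha_{ess}(P,A)$. Any Galois conjugate $C'$ of $C$ also passes through $P$, and $C\cdot C'=C^2\leq0$ by our assumption on $\Num(\Xbar)$. Distinct irreducible curves which meet have positive intersection number, so $C'=C$. Thus $C$ is defined over $k$. It is smooth of genus zero and contains the rational point $P$, so $C\cong\PP^1_k$.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[Ba]{Ba} L.~B\u adescu, \emph{Algebraic surfaces}, Universitext, Springer, 2001.

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

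\bibitem[CC]{CC} A.~Calabri and C.~Ciliberto, \emph{Birational classification of curves on rational surfaces}, arXiv:0906.4963.

\bibitem[Ca]{Ca} D.~Casta\~neda Santos, \emph{Rational approximations on smooth rational surfaces}, PhD thesis, University of Waterloo, 2019.

\bibitem[Ha]{Ha} R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[HS]{HS} M.~Hindry and J.~Silverman, \emph{Diophantine geometry: an introduction}, Graduate Texts in Mathematics 201, Springer, 2000.

\bibitem[Hu]{Hu} Z.~Huang, \emph{Rational approximations on toric varieties}, Algebra Number Theory \textbf{15} (2021), 461--512.

\bibitem[Ii]{Ii} S.~Iitaka, \emph{Birational geometry of plane curves}, Tokyo J. Math. \textbf{22} (1999), 289--321.

\bibitem[Ki]{Ki} S.~Kitagawa, \emph{Pencils of genus two curves on rational surfaces}, arXiv:1006.4372.

\bibitem[LMS]{LMS} B.~Lehmann, D.~McKinnon, and M.~Satriano, \emph{Approximating rational points on surfaces}, Proc. Amer. Math. Soc. \textbf{153} (2025), 1903--1915. Our references are to the version arXiv:2403.02480.

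\bibitem[LS]{LS} N.~Lubbes and J.~Schicho, \emph{Lattice polygons and families of curves on rational surfaces}, arXiv:1102.0435.

\bibitem[MMS]{MMS} C.~Manon, D.~McKinnon, and M.~Satriano, \emph{Curves of best approximation on wonderful varieties}, Bull. Lond. Math. Soc. \textbf{57} (2025), 3941--3948.

\bibitem[M]{M} D.~McKinnon, \emph{A conjecture on rational approximations to rational points}, J. Algebraic Geom. \textbf{16} (2007), 257--303.

\bibitem[MR1]{MR} D.~McKinnon and M.~Roth, \emph{Seshadri constants, Diophantine approximation, and Roth's theorem for arbitrary varieties}, Invent. Math. \textbf{200} (2015), 513--583.

\bibitem[MR2]{MR2} D.~McKinnon and M.~Roth, \emph{An analogue of Liouville's theorem and an application to cubic surfaces}, Eur. J. Math. \textbf{2} (2016), 929--959.

\bibitem[MS]{MS} D.~McKinnon and M.~Satriano, \emph{Approximating rational points on toric varieties}, Trans. Amer. Math. Soc. \textbf{374} (2021), 3557--3577, and erratum.

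\bibitem[Vo]{Vo} P.~Vojta, \emph{Diophantine approximations and value distribution theory}, Lecture Notes in Mathematics 1239, Springer, 1987.

\end{thebibliography}

\end{document}
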